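\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{{\rm h}}
\newcommand{\lov}{{\rm lov}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\FS}{{\rm FS}}

\newenvironment{statement}[1]{\begin{trivlist}\item[]{\bf #1.}\ \itshape}
{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\title{The entropy bound for rational maps\\ from B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Dinh--Sibony theorem, which bounds the
topological entropy of a dominant rational self-map of a complex projective
manifold in terms of its dynamical degrees. The main estimate is reduced to
B\'ezout's theorem for a variety and a hyperplane.
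\end{abstract}

Consider a dominant rational self-map $f$ of a complex projective manifold
$X$ of dimension $k$. We compare its topological entropy $\h(f)$, its
dynamical degrees $\lambda_l(f)$, and the exponential growth rate $\lov(f)$
of the volume of the variety of orbits of length $n$. The definitions are
recalled below. Gromov \cite{Gromov} proved that $\h(f)\leq\lov(f)$. The
difficulty, when $f$ has points of indeterminacy, is to compute $\lov(f)$.
Our purpose is to give a simpler proof of the following theorem of Dinh and
Sibony \cite[Th\'eor\`eme~1]{DS}.

\begin{statement}{Theorem 1}
Every dominant rational self-map $f$ of a complex projective manifold of
dimension $k\geq 1$ satisfies
$$\h(f)\leq\lov(f)=\max_{1\leq l\leq k}\log\lambda_l(f).$$
\end{statement}

As in \cite{Gromov,DS}, the problem is to bound integrals that involve $k$
different iterates of $f$. Dinh and Sibony do this by regularizing positive
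closed currents, extending them by Skoda's theorem, and pulling them back
inductively. Favre, Truong and Xie \cite{FTX} give an algebraic proof based
on the work of Dang \cite{Dang}, which rests on Siu's bigness criterion and
its extension to higher codimension. Vu \cite[Theorem~4.3]{Vu} estimates the
volume of the graph of $(f^{n_1},\ldots,f^{n_s})$ by means of densities of
currents.

The last approach is the closest to ours. Our observation is that, in the
Segre embedding, such a graph is an irreducible component of a {\it linear
section} of a product of graphs of single iterates. Its degree is therefore
at most the degree of that product. This gives the required bound in one step
(Lemma~3). It uses no regularization, no bigness criterion or Hodge index
theorem, no moving lemma and no resolution of singularities. Lemma~2 is
classical and Lemma~4 is Gromov's; both are proved here.

\medskip

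We now fix the notation. Let $I_f$ be the indeterminacy set of $f$, and let
$\Omega$ be the set of points whose forward orbit never meets $I_f$. Since
$f$ is dominant, $X\setminus\Omega$ is a countable union of proper algebraic
subsets. All iterates of $f$ are holomorphic near each point of $\Omega$, and
$f(\Omega)\subset\Omega$. Given a K\"ahler form $\omega$ on $X$, the
{\it dynamical degrees} are defined by
$$\delta_l(f^n):=\int_\Omega (f^n)^*\omega^l\wedge\omega^{k-l},\qquad
\lambda_l(f):=\limsup_{n\to\infty}\delta_l(f^n)^{1/n}.$$

Let $\omega_s$ be the sum of the pull-backs of $\omega$ by the $s$
projections $X^s\to X$. For an irreducible subvariety $Z$ of $X^s$, put
$\vol(Z):=\int_Z\omega_s^{\dim Z}$. Denote by $\Gamma_n\subset X^n$ the
closure of $\{(x,f(x),\ldots,f^{n-1}(x)):x\in\Omega\}$, and set
$$\lov(f):=\limsup_{n\to\infty}\frac1n\log\vol(\Gamma_n).$$

A set $F\subset\Omega$ is {\it $(n,\epsilon)$-separated} if any two distinct
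points $x,y\in F$ satisfy $\dist(f^i(x),f^i(y))\geq\epsilon$ for some
$0\leq i<n$. If $S(n,\epsilon)$ is the largest cardinality of such a set, the
{\it topological entropy} is
$$\h(f):=\lim_{\epsilon\to0}\,\limsup_{n\to\infty}\frac1n\log S(n,\epsilon).$$
(In \cite{DS} the forward images of $I_f$ are also removed from $\Omega$.
This can only decrease the entropy, and it changes neither $\Gamma_n$ nor the
integrals.)

Replacing $\omega$ by another K\"ahler form multiplies $\delta_l(f^n)$ and
$\vol(\Gamma_n)$ by factors that stay between two positive constants. Also,
since $X$ is compact, $\h(f)$ is the same for all distances defining its
topology. So we may embed $X$ in $\P^N$, and take for $\omega$ and $\dist$
the restrictions of the Fubini--Study form and distance. In a standard affine
chart $z$, they are given by
$\omega_\FS=\frac{i}{2\pi}\partial\bar\partial\log(1+|z|^2)$ and
$\dist(0,z)=\arctan|z|$.

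The proof of Theorem~1 uses three textbook facts.
\begin{itemize}
\item {\it Wirtinger} \cite[Chapter~1, \S3]{GH}. An irreducible variety
$Z\subset\P^M$ of dimension $p$ satisfies $\int_Z\omega_\FS^p=\deg Z$.
\item {\it B\'ezout} \cite[Theorem~I.7.7]{Hartshorne}. If $H$ is a hyperplane
that does not contain this variety $Z$, then each irreducible component of
$Z\cap H$ has dimension $p-1$ and degree at most $\deg Z$.
\item {\it Lelong} \cite[Chapter~III]{Demailly}. If $Z$ is an analytic subset
of pure dimension $k$ of the ball $\{|z|<r\}\subset\C^M$ and $0\in Z$, then
$\int_Z\beta^k\geq\pi^kr^{2k}$, where
$\beta:=\frac i2\partial\bar\partial|z|^2$.
\end{itemize}

We regard $X^s$ as a projective variety through the Segre embedding
$$([u_1],\ldots,[u_s])\longmapsto[u_1\otimes\cdots\otimes u_s].$$
The norm of the tensor is $|u_1|\cdots|u_s|$, so the Fubini--Study form pulls
back to $\omega_s$. Hence {\it $\vol(Z)=\deg Z$ for every irreducible
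$Z\subset X^s$}. Moreover, $[u_i]=[u_j]$ if and only if the tensor is
unchanged when its $i$-th and $j$-th factors are exchanged. Hence
{\it the equality of two coordinates of $X^s$ is a linear condition}.

The following special case of the B\'ezout inequality
\cite[Example~12.3.1]{Fulton} is our only tool for bounding volumes from
above. It makes no assumption on the dimension of the intersection.

\begin{statement}{Lemma 2}
Let $V\subset\P^M$ be an irreducible variety and $L\subset\P^M$ a linear
subspace. Every irreducible component $W$ of $V\cap L$ satisfies
$\deg W\leq\deg V$.
\end{statement}

\begin{proof}
We use induction on $\dim V$. If $V\subset L$, then $W=V$. Otherwise choose a
hyperplane $H$ that contains $L$ but not $V$, and a component $V'$ of
$V\cap H$ that contains $W$. Then $\dim V'<\dim V$, and $W$ is a component of
$V'\cap L$ because $W\subset V'\cap L\subset V\cap L$. Thus
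$\deg W\leq\deg V'\leq\deg V$.
\end{proof}

For $m\geq0$, let $G_m\subset X^2$ be the closure of the graph of $f^m$. It
is irreducible of dimension $k$, and
\begin{equation}\label{graph}
\vol(G_m)=\int_\Omega\big(\omega+(f^m)^*\omega\big)^k
=\sum_{l=0}^k\binom kl\delta_l(f^m).
\end{equation}

\begin{statement}{Lemma 3}
Let $0=n_0\leq n_1\leq\cdots\leq n_k$ be integers. Put $m_j:=n_j-n_{j-1}$ and
$c_k:=(k^2)!/(k!)^k$. Then
$$\int_\Omega(f^{n_1})^*\omega\wedge\cdots\wedge(f^{n_k})^*\omega
\leq c_k\,\vol(G_{m_1})\cdots\vol(G_{m_k}).$$
\end{statement}

\begin{proof}
Write the points of $X^{2k}$ as $(x_1,y_1,\ldots,x_k,y_k)$. The variety
$V:=G_{m_1}\times\cdots\times G_{m_k}$ is irreducible of dimension $k^2$. By
the multinomial formula, $\vol(V)$ is the right-hand side of the inequality.
Let $L$ be the linear subspace defined by the conditions $x_{j+1}=y_j$ for
$1\leq j<k$.

Consider the Zariski open subset of $V\cap L$ where $x_j\notin I_{f^{m_j}}$
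for all $j$. On it, the equations $y_j=f^{m_j}(x_j)$ and $x_{j+1}=y_j$
determine all the coordinates from $x_1$. So this open subset is the graph of
a regular map, defined on a Zariski open subset of $X$ that contains
$\Omega$. In particular it is non-empty and irreducible, and therefore its
closure $W$ is an irreducible component of $V\cap L$.

Above $x_1=x\in\Omega$ we have $x_j=f^{n_{j-1}}(x)$ and $y_j=f^{n_j}(x)$.
Lemma~2 now gives
$$\int_\Omega\Big(\sum_{j=1}^k\big[(f^{n_{j-1}})^*\omega
+(f^{n_j})^*\omega\big]\Big)^k=\vol(W)\leq\vol(V).$$
Expanding the power on the left gives a sum of non-negative integrals, one of
which is the integral in the statement.
\end{proof}

\begin{statement}{Lemma 4 (Gromov)}
For $0<\epsilon<1$ and $n\geq1$, we have
$S(n,\epsilon)\leq(4/\epsilon)^{2k}\,\vol(\Gamma_n)$.
\end{statement}

\begin{proof}
Let $F$ be $(n,\epsilon)$-separated and let $x\in F$. For $0\leq i<n$, move
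the standard affine chart of $\P^N$ by a unitary map so that it is centered
at $f^i(x)$. The product of these charts is a chart $\C^{Nn}$ of $(\P^N)^n$
whose origin lies on $\Gamma_n$. Let $B_x$ be the open Euclidean ball of
radius $\epsilon/2$ about this origin.

The $i$-th coordinate of a point of $B_x$ is at distance less than
$\epsilon/2$ from $f^i(x)$. So the balls $B_x$, $x\in F$, are pairwise
disjoint. In each factor, $\omega_\FS\geq\beta/(4\pi)$ on the unit ball.
Hence $\omega_n\geq\beta/(4\pi)$ on $\Gamma_n\cap B_x$, and Lelong's
inequality gives $\int_{\Gamma_n\cap B_x}\omega_n^k\geq(\epsilon/4)^{2k}$.
Summing over $x\in F$ proves the lemma.
\end{proof}

\noindent{\bf End of the proof of Theorem 1.}
Lemma~4 gives $\h(f)\leq\lov(f)$. Put
$\lambda:=\max_{1\leq l\leq k}\lambda_l(f)$. Expanding $\omega_n^k$, we get
\begin{equation}\label{expand}
\vol(\Gamma_n)=\sum_{0\leq n_1,\ldots,n_k<n}\ \int_\Omega
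(f^{n_1})^*\omega\wedge\cdots\wedge(f^{n_k})^*\omega.
\end{equation}
The terms are non-negative, and each $\delta_l(f^{n-1})$ is one of them. Thus
$\lov(f)\geq\log\lambda$.

Conversely, let $\mu>\lambda$ be a real number. Since $f$ is dominant,
$\delta_k(f^m)\geq\int_X\omega^k=\delta_0(f^m)$. Hence $\mu>1$, and by
(\ref{graph}) there is a constant $A$ such that $\vol(G_m)\leq A\mu^m$ for
all $m\geq0$. In each of the $n^k$ terms of (\ref{expand}), arrange the
indices in increasing order and apply Lemma~3. As $m_1+\cdots+m_k=n_k<n$, we
obtain
$$\vol(\Gamma_n)\leq n^k\,c_k\,A^k\,\mu^n.$$
So $\lov(f)\leq\log\mu$ for every $\mu>\lambda$, and the theorem follows.
\hfill$\square$

\medskip

The proof above did not need the submultiplicativity of degrees
\cite[Proposition~6 and Corollaire~7]{DS}. The same argument also yields this
property, and with it the fact that the upper limits defining $\lambda_l(f)$
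and $\lov(f)$ are limits. We keep $\omega=\omega_\FS|_X$.

\begin{statement}{Proposition 5}
Any two dominant rational self-maps $f,g$ of $X$ satisfy
$$\delta_l(f\circ g)\leq\binom kl\,\delta_l(f)\,\delta_l(g),
\qquad 0\leq l\leq k.$$
\end{statement}

\begin{proof}
Let $\eta_1,\ldots,\eta_4$ be the pull-backs of $\omega$ from the four
factors of $X^4$. Let $V\subset X^4$ be the product of the graph of $g$ and
the graph of $f$. As in Lemma~3, the closure $W$ of the set of points
$(x,g(x),g(x),f(g(x)))$ is a component of $V\cap\{x_2=x_3\}$. It has
codimension $k$ in $V$.

The condition $x_2=x_3$ is the vanishing of the $2\times2$ minors formed from
the homogeneous coordinates of $x_2$ and $x_3$. Using these minors in place
of the hyperplanes of Lemma~2, we get a chain
$V=V_0\supset\cdots\supset V_k=W$. Here $V_{i+1}$ is a component of the
divisor cut on $V_i$ by a minor that does not vanish identically on it. This
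divisor has class $\eta_2+\eta_3$. Therefore
$\int_{V_{i+1}}\alpha\leq\int_{V_i}(\eta_2+\eta_3)\wedge\alpha$ whenever
$\alpha$ is a sum of products of the $\eta_j$ of the appropriate degree.
Applying this $k$ times, we find
\begin{align*}
\delta_l(f\circ g)=\int_W\eta_1^{k-l}\wedge\eta_4^l
&\leq\int_V\eta_1^{k-l}\wedge(\eta_2+\eta_3)^k\wedge\eta_4^l\\
&=\binom kl\,\delta_l(g)\,\delta_l(f),
\end{align*}
which is the desired inequality.
\end{proof}

\begin{statement}{Corollary 6}
The sequences $\delta_l(f^n)^{1/n}$ and $\frac1n\log\vol(\Gamma_n)$ have
finite limits. In particular, $\h(f)$ is finite.
\end{statement}

\begin{proof}
By Proposition~5, the sequence $\binom kl\delta_l(f^n)$ is submultiplicative,
so Fekete's lemma applies. The remaining assertions follow from Theorem~1 and
the inequalities $\vol(\Gamma_n)\geq\delta_l(f^{n-1})$.
\end{proof}

\noindent{\bf Remarks 7.} {\bf a.} Proposition~5 is not new. Inequalities of
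this form go back to Russakovskii and Shiffman \cite{RS} for $\P^k$. After
\cite{DS}, they were proved by Truong \cite{Truong} with Chow's moving lemma,
by Dang \cite{Dang}, and with a better constant by Jiang and Li \cite{JL}.
Degree bounds for compositions of correspondences also appear in the work of
Hrushovski \cite[\S11]{Hrushovski}. Using the Hodge index theorem, Hu
\cite{Hu} has recently obtained a finer estimate than the one needed here,
namely $\vol(\Gamma_n)=O(n^a\lambda^n)$ with $a$ depending only on $k$.

{\bf b.} The smoothness of $X$ played no role. The proof applies to any
irreducible variety $X\subset\P^N$, with $\omega=\omega_\FS|_X$ and with
$I_f$ the complement of the domain of definition of $f$.

{\bf c.} Projectivity is essential to our argument, which does not give an
elementary proof of the extension of Theorem~1 to compact K\"ahler manifolds
\cite{DSKahler}. In that setting, Babaee, Dinh and Green-Tripp
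\cite[Theorem~A]{BDG} prove a B\'ezout inequality that can take the place of
Lemma~2, but their proof relies on densities of currents.

\small
\begin{thebibliography}{99}

\bibitem{BDG} F.~Babaee, T.-C.~Dinh and D.~Green-Tripp, B\'ezout inequalities
and projection formulas for analytic and tropical currents, arXiv:2612.20779.

\bibitem{Dang} N.-B.~Dang, Degrees of iterates of rational maps on normal
projective varieties, {\it Proc. Lond. Math. Soc.} {\bf 121} (2020);
arXiv:1701.07760.

\bibitem{Demailly} J.-P.~Demailly, {\it Complex Analytic and Differential
Geometry}, online book, 2012.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, Une borne sup\'erieure pour l'entropie
topologique d'une application rationnelle, {\it Ann. of Math.} {\bf 161}
(2005), 1637--1644; arXiv:math/0303271.

\bibitem{DSKahler} T.-C.~Dinh and N.~Sibony, Regularization of currents and
entropy, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 37} (2004), 959--971.

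\bibitem{FTX} C.~Favre, T.~T.~Truong and J.~Xie, Topological entropy of a
rational map over a complete metrized field, arXiv:2208.00668.

\bibitem{Fulton} W.~Fulton, {\it Intersection Theory}, 2nd ed., Springer,
1998.

\bibitem{GH} P.~Griffiths and J.~Harris, {\it Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem{Gromov} M.~Gromov, On the entropy of holomorphic maps,
{\it Enseign. Math.} {\bf 49} (2003), 217--235.

\bibitem{Hartshorne} R.~Hartshorne, {\it Algebraic Geometry}, Springer, 1977.

\bibitem{Hrushovski} E.~Hrushovski, The elementary theory of the Frobenius
automorphisms, arXiv:math/0406514.

\bibitem{Hu} F.~Hu, Degree growth of rational and meromorphic self-maps,
arXiv:2610.18094.

\bibitem{JL} C.~Jiang and Z.~Li, Algebraic reverse Khovanskii--Teissier
inequality via Okounkov bodies, arXiv:2112.02847.

\bibitem{RS} A.~Russakovskii and B.~Shiffman, Value distribution for
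sequences of rational mappings and complex dynamics, {\it Indiana Univ. Math.
J.} {\bf 46} (1997), 897--932.

\bibitem{Truong} T.~T.~Truong, Relative dynamical degrees of correspondences
over a field of arbitrary characteristic, {\it J. Reine Angew. Math.}
{\bf 758} (2020); arXiv:1605.05049.

\bibitem{Vu} D.-V.~Vu, Densities of currents and complex dynamics,
arXiv:1902.00666.

\end{thebibliography}
\end{document}
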